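\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ok}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Virtual betti numbers and Dehn filling]{Virtual betti numbers and Dehn filling:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 3-manifold has virtual positive betti number if some finite cover has infinite first homology. Dunfield and Thurston showed that this property passes from a Seifert fibered Dehn filling with hyperbolic base to all fillings far from it, provided the boundary group has torsion-free image in the group of the base. Their proof uses Baker's theory of logarithmic forms, through a theorem on primitive divisors, and the behavior of lengths on Teichm\"uller space.

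We prove the same theorem, with the same bound of $7$, without either tool. The first is replaced by reducing one polynomial modulo $3$, and the second by computing the trace of a product of rank one matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact 3-manifold whose boundary is a torus. For a slope $\alpha$ on $\partial M$, write $M(\alpha)$ for the Dehn filling along $\alpha$, and write $\Delta(\alpha,\beta)$ for the geometric intersection number of two slopes. A group has \emph{virtual positive betti number} if a subgroup of finite index has infinite abelianization. It is \emph{large} if a subgroup of finite index maps onto a free group of rank $2$. A manifold has virtual positive betti number if its fundamental group does.

Our subject is the main theorem of Dunfield and Thurston \cite[Theorem 7.3]{DT}.

\begin{theorem}\label{main}
Suppose that $M(\alpha)$ is Seifert fibered over a hyperbolic orbifold $\Sigma$, and that the image of $\pi_1(\partial M)$ in $\pi_1(\Sigma)$ is torsion-free. Then there is an $N$ such that every $M(\beta)$ with $\Delta(\alpha,\beta)\ge N$ has virtual positive betti number. Unless $\Sigma$ is a sphere with three cone points, $N=7$ works.
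\end{theorem}

Boyer and Zhang \cite{BZ} had proved this when $M$ is small and $\Sigma$ is not a sphere with three cone points. Both proofs build on Baumslag, Morgan and Shalen \cite{BMS}; see also Fine, Roehl and Rosenberger \cite{FRR}. Lackenby \cite{L} later gave a version for any filling with large fundamental group, and Olshanskii and Osin \cite{OO} shortened the group theory behind it. That version reaches only distances divisible by a fixed integer. Today geometrization and Agol's theorem \cite{A} give virtual positive betti number for every closed irreducible 3-manifold with infinite fundamental group, but that route is far longer than the original one.

The proof below follows \cite{DT} in reducing to a statement about 2-orbifold groups, in its Euler characteristic count, and in its division into two cases. The simplification is in the two cases themselves, where the work lies.

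For a sphere with three cone points, \cite{DT} uses congruence quotients, following a suggestion of Long and Reid. It finds a prime modulo which a given element has order exactly $n$. This takes the primitive divisor theorem of Postnikova and Schinzel \cite{PS,Sch}, which rests on the work of Gelfond and Baker. However, any sufficiently big divisor of $n$ will serve as the order, a freedom also used for free groups in \cite{OO}. So we do not look for a prime at all. We reduce modulo the $n$th term of a Lucas sequence, and need only know that its norm tends to infinity. This has a short proof by Skolem's method, which we give in full.

For the other orbifolds, \cite{DT} deforms a Fuchsian representation, treating several configurations of curves and controlling traces by Fenchel--Nielsen coordinates. We instead write down two families of representations, one for a two-sided curve and one for a one-sided curve. In each, the trace is a Laurent polynomial with an extreme coefficient that is visibly nonzero.

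Besides the basic geometry of 2-orbifolds \cite[Chapter 13]{T}, we quote two results.
\begin{itemize}
\item Finitely generated linear groups are residually finite (Malcev \cite{M}).
\item A group with a finite presentation having at least two more generators than relators is large (Baumslag and Pride \cite{BP}).
\end{itemize}
The second serves only to upgrade virtual positive betti number to largeness, and is not needed for Theorem~\ref{main}.

\subsection*{Outline of the paper}
Section~\ref{filling} reduces Theorem~\ref{main} to a theorem on orbifold groups, and Section~\ref{count} reduces that to two lemmas. These are proved in Sections~\ref{triangle} and~\ref{other}. Section~\ref{questions} comments on the constant $N$.

\section{From Dehn fillings to orbifold groups}\label{filling}

The group theoretic statement is \cite[Theorem 7.4]{DT}.

\begin{theorem}\label{group}
Let $\Gamma$ be the fundamental group of a closed hyperbolic 2-orbifold $\Sigma$ without mirrors, orientable or not, and let $\gamma\in\Gamma$ have infinite order. Then $\Gamma_n=\Gamma/\ncl{\gamma^n}$ is large for all but finitely many $n\geq 1$.

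If $\Sigma$ is not a sphere with three cone points, then $\Gamma_n$ is large whenever $n\ge3$ and $n>1/|\chi(\Sigma)|$, and in particular whenever $n\ge7$.
\end{theorem}

The bound in the statement of \cite[Theorem 7.4]{DT} has a misplaced $1$. The proof there gives $\max\{3,\,1+1/|\chi(\Sigma)|\}$, which Theorem~\ref{group} covers.

\begin{proof}[Proof of Theorem~\ref{main}]
A closed non-orientable 3-manifold has Euler characteristic $0$ and no third rational homology, so its first betti number is positive. We may therefore take $M$ to be orientable, and then $\Sigma$ has no mirrors.

Extend $\alpha$ to a basis $\{\alpha,\delta\}$ of $\pi_1(\partial M)$. Let $\gamma$ be the image of $\delta$ under the surjection $\pi_1(M)\to\Gamma=\pi_1(\Sigma)$. If $\Delta(\alpha,\beta)=n$, then $\beta=\alpha^m\delta^{\pm n}$ for some $m$, so $\pi_1(M(\beta))$ maps onto $\Gamma/\ncl{\gamma^n}$. By hypothesis $\gamma$ is trivial or has infinite order. In the first case this quotient is $\Gamma$, which contains the group of a closed hyperbolic surface with finite index. In the second case Theorem~\ref{group} applies. Virtual positive betti number passes from a quotient to the group itself, so we are done.
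\end{proof}

\section{Killing a power in an orbifold group}\label{count}

\begin{proof}[Proof of Theorem~\ref{group}]
Write $\chi=\chi(\Sigma)<0$. Suppose that $\Gamma$ has a finite quotient $Q$ with the following property:
\begin{itemize}
\item[$(*)$] the kernel $\Gamma'$ of $\Gamma\to Q$ is torsion-free, and the order $d$ of $\gamma$ in $Q$ divides $n$ and exceeds $1/|\chi|$.
\end{itemize}
Put $q=\#Q$. Then $\Gamma'$ is the group of a closed surface of Euler characteristic $q\chi$, so it has a presentation with $2+q|\chi|$ generators and one relator. The subgroup $\Gamma'\langle\gamma\rangle$ has index $q/d$ and $\gamma$ commutes with $\gamma^d$. Hence the conjugates of $\gamma^d$ in $\Gamma$ fall into at most $q/d$ conjugacy classes of $\Gamma'$. So the image of $\Gamma'$ in $\Gamma_d$, which has finite index, has a presentation in which generators outnumber relators by
\[
1+q\left(|\chi|-\frac1d\right)>1 .
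\]
This subgroup has infinite abelianization, and it is large by \cite{BP}. As $\Gamma_n$ maps onto $\Gamma_d$, it is large as well.

The quotient $Q$ will come from one of two lemmas.

\begin{lemma}\label{trilemma}
Suppose $\Sigma$ is a sphere with three cone points, and let $F$ be a finite set of nontrivial elements of $\Gamma$. For all sufficiently large $n$, some finite quotient of $\Gamma$ kills $\gamma^n$ but no element of $F$.
\end{lemma}

\begin{lemma}\label{otherlemma}
Suppose $\Sigma$ is not a sphere with three cone points. For every $n\ge3$ there is a homomorphism $\rho\colon\Gamma\to\PSL(\C)$ with torsion-free kernel such that $\rho(\gamma)$ has order $n$.
\end{lemma}

Let $\Theta$ be a set of representatives for the finitely many conjugacy classes of nontrivial torsion elements of $\Gamma$. For a sphere with three cone points, Lemma~\ref{trilemma} with $F=\Theta\cup\{\gamma^j: 1\le j\le 1/|\chi|\}$ gives $(*)$ for all large $n$.

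For any other $\Sigma$, let $n\ge 3$ with $n>1/|\chi|$, and take $\rho$ from Lemma~\ref{otherlemma}. By Malcev's theorem, $\rho(\Gamma)$ has a finite quotient in which $\Theta$ and $\gamma,\dots,\gamma^{n-1}$ all survive. This gives $(*)$ with $d=n$. Finally, $|\chi|\ge1/6$ for these orbifolds. Indeed $|\chi|\ge1/2$ unless $\Sigma$ is a sphere with four cone points or a projective plane with two, and the extreme cases there are $S^2(2,2,2,3)$ and $\R P^2(2,3)$, both with $\chi=-1/6$. So every $n\geq 7$ qualifies. This proves the theorem, given the lemmas.
\end{proof}

\section{Triangle groups}\label{triangle}

The only number theory we need is the following.

\begin{lemma}\label{norm}
Let $a$ be a unit in the ring of integers of a number field $K\subset\C$, with $|a|>1$. Then $|\Nm_{K/\mathbb Q}(a^n-1)|\to\infty$ as $n\to\infty$.
\end{lemma}

This fact is not new. It follows from \cite{Sch}, and its counterpart for Alexander polynomials is due to Riley \cite{R} and to Gonz\'alez-Acu\~na and Short \cite{GS}. The proof below is Skolem's $p$-adic method \cite{Sk}, with Strassman's bound on zeros proved for a polynomial in place of a power series. Cremona \cite{C} applies that method to the equation $\Nm(a^n-1)=\pm1$.

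\begin{proof}[Proof of Lemma~\ref{trilemma}]
The group $\Gamma\subset\PSL(\R)$ is generated by elements $x,y$ such that $x$, $y$ and $xy$ have finite order. Their lifts to $\SL(\C)$ have no common eigenvector. Taking a suitably scaled eigenvector of each as a basis, we may assume the lifts are
\[
X=\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
Y=\begin{pmatrix}\eta&0\\z&\eta^{-1}\end{pmatrix}.
\]
Here $\xi$ and $\eta$ are roots of unity, and $z=\tr XY-\xi\eta-(\xi\eta)^{-1}$ is a sum of roots of unity. So $\Gamma\subset\PSL(\Ok)$, where $\Ok$ is the ring of integers of a number field.

Let $G\in\SL(\Ok)$ represent $\gamma$. Since $\gamma$ is hyperbolic, $G$ has eigenvalues $a^{\pm1}$ with $|a|>1$. Both are algebraic integers, so after enlarging the field we have $a\in\Ok^\times$. By Cayley--Hamilton,
\[
G^n=u_nG-u_{n-1}I,\qquad\text{where}\quad u_n=\frac{a^n-a^{-n}}{a-a^{-1}}\in\Ok .
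\]
Thus $\gamma^n$ dies in the finite group $\SL(\Ok/u_n\Ok)/\{\text{scalars}\}$.

A matrix $H$ representing an element of $F$ is not scalar. So one of $H_{12}$, $H_{21}$, $H_{11}-H_{22}$ is nonzero; call it $\theta$. If $H$ becomes scalar modulo $u_n$, then $u_n$ divides $\theta$, and $|\Nm u_n|\le|\Nm\theta|$. But
\[
|\Nm u_n|=|\Nm(a^{2n}-1)|\,/\,|\Nm(a^2-1)|
\]
tends to infinity by Lemma~\ref{norm}. So all of $F$ survives once $n$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{norm}]
Let $D(n)=\prod_\sigma(\sigma(a)^n-1)\in\Z$ be the norm, where $\sigma$ runs over the embeddings $K\to\C$. If the lemma fails, then $D$ takes some value $c$ infinitely often. We show that $D$ is then constant on an arithmetic progression, and that this is absurd.

Multiplying out gives $D(n)-c=\sum_jc_j\lambda_j^n$, a finite sum in which the $c_j$ are integers and the $\lambda_j$ are units in the Galois closure of $K$. The ring of integers of that field is finite modulo $3$. So there is an $e\ge1$ with $\lambda_j^e=1+3\mu_j$ for all $j$, where the $\mu_j$ are algebraic integers. Choose $r\ge1$ so that $g(k)=D(r+ek)-c$ vanishes for infinitely many integers $k\ge0$. By the binomial theorem,
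\[
g(k)=\sum_{i\ge0}3^ib_i\binom ki,\qquad b_i=\sum_jc_j\lambda_j^r\mu_j^i .
\]
Each $b_i$ is an algebraic integer. It is also rational, because $3^ib_i$ is the $i$th finite difference of $g$ at $0$. So $b_i\in\Z$, and the rational number $h_i=3^ib_i/i!$ has $3$-adic valuation at least $i/2$.

Suppose some $h_i$ is nonzero, and let $m$ be the last index at which the valuation of $h_i$ is least. Pick $m+1$ distinct zeros of $g$, and let $L\ge m$ be the biggest of them. The polynomial
\[
p(t)=\sum_{i=0}^L\frac{h_i}{h_m}\,t(t-1)\cdots(t-i+1)
\]
has coefficients in the local ring $\Z_{(3)}$, and its reduction modulo $3$ is monic of degree $m$. It agrees with $g/h_m$ at $0,1,\dots,L$, so it has $m+1$ distinct integer roots. Hence it is divisible in $\Z_{(3)}[t]$ by a monic polynomial of degree $m+1$. Reducing modulo $3$ gives a contradiction. So all $h_i$ vanish, and $D(r+ek)=c$ for all $k\ge0$.

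By compactness of the torus, we can let $k\to\infty$ in such a way that $\sigma(a)^{ek}\to1$ for every $\sigma$ with $|\sigma(a)|=1$. For such $\sigma$, the factor $\sigma(a)^{r+ek}-1$ tends to $\sigma(a)^r-1$, which is nonzero as $a$ is not a root of unity. The factors with $|\sigma(a)|<1$ tend to $-1$. The remaining factors, of which there is at least one, tend to infinity. So $|D(r+ek)|\to\infty$, a contradiction.
\end{proof}

\section{The other orbifolds}\label{other}

In this section $\Sigma$ is not a sphere with three cone points. Fix a hyperbolic structure, so that $\Gamma\subset\mathrm{Isom}(\Hy^2)=\PGL(\R)\subset\PSL(\C)$. We also write $\gamma$ for the closed geodesic that it determines.

Call a closed geodesic $\kappa$ \emph{simple} if its distinct lifts to $\Hy^2$ are disjoint. This includes an embedded arc joining two cone points of order $2$, traversed back and forth. Since $\Gamma$ contains no reflections, the stabilizer of a lift either preserves the orientation of $\Hy^2$ or is generated by a glide reflection. We call $\kappa$ \emph{two-sided} or \emph{one-sided} accordingly. A one-sided $\kappa$ is the core of a M\"obius band with no cone points. We recall the standard fact that simple geodesics fill $\Sigma$.

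\begin{lemma}\label{fill}
Some simple geodesic crosses $\gamma$ transversely.
\end{lemma}

\begin{proof}
Our assumption on $\Sigma$ ensures that it has a simple geodesic. Cut along a maximal disjoint family of them. Each piece is a sphere with three holes, where a hole is a boundary circle or a cone point. If no member of the family crosses $\gamma$, then $\gamma$ lies in a piece $P$. Let $\kappa$ be a member bounding $P$, chosen to carry $\gamma$ if $\gamma\subset\partial P$.

Regluing along $\kappa$ alone produces a sphere with four holes, a projective plane with two, or a torus or Klein bottle with one. Each contains a simple geodesic $\kappa'$ crossing $\kappa$, the usual dual curve. In the first two cases it is built from arcs that separate the other two holes of each piece. In the last two it is built from an arc joining the two sides of $\kappa$. If $\gamma\subset\partial P$ we are done. Otherwise, note that $\kappa'$ cuts $P$ into discs with at most one cone point and annuli parallel to circles of $\partial P$. None of these can contain $\gamma$, so $\kappa'$ crosses it.
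\end{proof}

We identify lines in $\C^2$ with points of $\C P^1$. If $A_i=v_i\phi_i$ are matrices of rank one, written as a column times a row, then $\tr(A_1\cdots A_k)=\phi_1(v_2)\phi_2(v_3)\cdots\phi_k(v_1)$. Hence
\begin{equation}\label{rankone}
\tr(A_1\cdots A_k)\ne0\quad\text{if }\ker A_i\ne\im A_{i+1}\text{ for all }i\bmod k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{otherlemma}]
We construct homomorphisms $\rho_t\colon\Gamma\to\PSL(\C)$ for $t\in\C^\times$, all with torsion-free kernel, and a nonconstant Laurent polynomial $f$ such that $f(t)$ is the trace of a lift of $\rho_t(\gamma)$ to $\SL(\C)$.

This suffices, by an observation from \cite{DT}. If $f$ omits a value $v$ on $\C^\times$, then $f-v$ is a nonconstant monomial, so $f$ omits no other value. For $n\ge3$ the two numbers $\pm2\cos(\pi/n)$ are distinct. So $f(t)$ equals one of them for some $t$, and then $\rho_t(\gamma)$ has order $n$.

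Let $\kappa$ be a simple geodesic crossing $\gamma$.

\medskip
\noindent\textbf{Two-sided $\kappa$.}
We use the complex twist along $\kappa$, in the cocycle form of \cite{EM}. The stabilizer of a lift preserves orientation, so we can attach an orientation of $\Hy^2$ to each lift $\ell$ in a $\Gamma$-equivariant way. A direction of crossing $\ell$ then determines a left endpoint $\ell^+$ and a right endpoint $\ell^-$. Let $P_\ell$ be the projection of $\C^2$ with image $\ell^+$ and kernel $\ell^-$, and put
\[
T_\ell=tP_\ell+t^{-1}(I-P_\ell)\in\SL(\C).
\]
Reversing the direction of crossing inverts $T_\ell$.

For points $p,q$ off the lifts, set $T(p,q)=T_{\ell_1}\cdots T_{\ell_k}$, where $\ell_1,\dots,\ell_k$ are the lifts crossed, in order, by the segment from $p$ to $q$. The graph dual to the lifts is a tree, so $T(p,q)T(q,q')=T(p,q')$. Also $gT(p,q)g^{-1}=T(gp,gq)$ for $g\in\Gamma$. Fix $p$ on the axis of $\gamma$ and off the lifts. The two identities show that
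\[
\rho_t(g)=T(p,gp)\,g
\]
is a homomorphism, and $\rho_1$ is the inclusion. If $x\ne1$ has finite order, then $\tr^2\rho_t(x)$ is continuous in $t$ and takes finitely many values. So it always equals $\tr^2x\ne4$, and $\rho_t(x)\ne1$.

The segment from $p$ to $\gamma p$ crosses lifts $\ell_1,\dots,\ell_k$ with $k\ge1$. Let $G\in\SL(\C)$ represent $\gamma$, and set $f(t)=\tr(T_{\ell_1}\cdots T_{\ell_k}G)$. The coefficient of $t^k$ in $f$ is $\tr(P_{\ell_1}\cdots P_{\ell_k}G)$. The lifts $\ell_1,\dots,\ell_k,\gamma\ell_1$ are distinct, since they cross the axis at distinct points. Distinct axes in a discrete group share no endpoint, so $\ell_i^-\ne\ell_{i+1}^+$ for $i<k$ and $\gamma^{-1}(\ell_k^-)\ne\ell_1^+$. By \eqref{rankone}, applied to $P_{\ell_1},\dots,P_{\ell_{k-1}},P_{\ell_k}G$, the coefficient is nonzero.

\medskip
\noindent\textbf{One-sided $\kappa$.}
Now $\Gamma=\Lambda*_{w=c^2}\langle c\rangle$, where $\Lambda=\pi_1(\Sigma\setminus\kappa)$, the element $w$ is its peripheral loop, and $c$ runs once along $\kappa$. So a representation of $\Gamma$ is a representation of $\Lambda$ together with a square root of the image of $w$. Square roots are explicit. If $W\in\SL(\C)$ has trace $t^2-2$ with $t\ne0$, then by Cayley--Hamilton
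\begin{equation}\label{root}
C=t^{-1}(W+I)\quad\text{satisfies}\quad \det C=1,\quad C^2=W .
\end{equation}
We will arrange that $W$ is a cusp when $t=0$.

Give $\Sigma\setminus\kappa$, whose Euler characteristic is negative, a complete hyperbolic structure of finite area. Let $\psi\colon\Lambda\to\PSL(\C)$ be the holonomy. Then $\psi(w)$ is parabolic, and its fixed point $\zeta$ has stabilizer $\langle w\rangle$.

The group $\Lambda$ is a free product of cyclic groups. Its standard generators are cone point loops $x_1,\dots,x_r$, followed by either crosscaps $c_j$ or handles $a_j,b_j$, and $w$ is $x_1\cdots x_r\prod c_j^2$ or $x_1\cdots x_r\prod[a_j,b_j]$. Write $w=gh$, where $g$ is the initial $x_1$, $c_1^2$ or $a_1b_1a_1^{-1}$. For any $U\in\SL(\C)$, we can modify $\psi$ so that $\psi(g)$ is conjugated by $U$ and $\psi(h)$ is unchanged: conjugate $\psi(x_1)$ or $\psi(c_1)$ by $U$, or replace $\psi(a_1)$ by $U\psi(a_1)$.

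The element $\psi(g)$ is elliptic or hyperbolic, so it has a fixed point other than $\zeta$. Move that point to $\infty$. Then $\psi(g)$ and $\psi(h)$ have lifts
\[
B=\begin{pmatrix}\lambda&*\\0&\lambda^{-1}\end{pmatrix}\quad\text{and}\quad H,
\]
with $\lambda^2\ne1$, and $H_{21}\ne0$ because $\psi(w)$ does not fix $\infty$. Choose the sign of $H$ so that $\tr BH=-2$. For $U=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ we have
\[
\tr(UBU^{-1}H)=-2+u(\lambda^{-1}-\lambda)H_{21}.
\]
Take $u=t^2/((\lambda^{-1}-\lambda)H_{21})$. This gives representations $\psi_t$ of $\Lambda$ by matrices polynomial in $t$, with $\psi_0=\psi$, in which $w$ is represented by a matrix $W(t)$ of trace $t^2-2$. For $t\ne0$, extend $\psi_t$ to $\rho_t$ by \eqref{root}. Each $\rho_t(x_i)$ is conjugate to $\psi(x_i)$, so the kernel of $\rho_t$ is torsion-free.

The subgroup $\langle c\rangle$ preserves a lift of $\kappa$, and $\Lambda$ preserves a complementary region of the lifts. Since $\gamma$ crosses $\kappa$, it is not conjugate into either. Putting it in cyclically reduced form and writing $c^{2j+1}=cw^j$, we see that $\gamma$ is conjugate to
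\[
c\,d_1\,c\,d_2\cdots c\,d_k,\qquad k\ge1,\quad d_i\in\Lambda\setminus\langle w\rangle .
\]
Let $D_i(t)\in\SL(\C[t])$ represent $\psi_t(d_i)$, and set
\[
f(t)=t^{-k}\tr\prod_{i=1}^k\bigl(W(t)+I\bigr)D_i(t).
\]
The matrix $E=W(0)+I$ is nonzero and nilpotent, with image and kernel both $\zeta$. So $ED_i(0)$ has image $\zeta$ and kernel $\psi(d_i)^{-1}\zeta\ne\zeta$. By \eqref{rankone}, the coefficient of $t^{-k}$ in $f$ is nonzero. This finishes the proof of the lemma, and with it the proofs of Theorems~\ref{group} and~\ref{main}.
\end{proof}

\section{Further questions}\label{questions}

For triangle groups, the argument in \cite{DT} gives two things that the theorems do not assert and that our argument does not give. It makes the order of $\gamma$ exactly $n$, and its $N$ is computable in principle, although no value is given. Skolem's method does not locate the exceptional $n$. Is there an elementary argument that gives an explicit $N$ for triangle groups, perhaps one independent of $\Gamma$ and $\gamma$?

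\end{document}
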